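# Schmidt rank, continuous tensor products, and the type of an $E_0$-semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that a product system spanned by decomposable vectors, that is, by vectors having Schmidt rank one at every point of an interval, is of type I. We show that it suffices for the vectors to have finite rank at the points of a set that is not Lebesgue null. A single nonzero vector of that kind already produces a unit.

We determine exactly which sets of points suffice, and we show that no rate of decay of the Schmidt coefficients can replace finite rank. As an application, subproduct systems with finite-dimensional fibers generate only type I systems. This answers a question of Bhat, previously settled by Tsirelson in dimension two.

**Contents**

Introduction

Part I. Vectors of finite rank: 1. Definitions and continuity. 2. Determinants. 3. Existence of units. 4. The type I part.

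Part II. Examples: 5. Systems without units. 6. Systems of type II.

Part III. Applications: 7. Finite-dimensional subproduct systems. 8. $E_0$-semigroups and states of finite rank.

## Introduction

An $E_0$-semigroup is a weakly continuous semigroup $\alpha=\{\alpha_t:t\ge 0\}$ of normal unital $*$-endomorphisms of $\mathcal B(\mathcal H)$, with $\mathcal H$ separable. It is determined up to cocycle conjugacy by its *product system* [2]. This is a measurable family $E=\{E(t):t>0\}$ of separable Hilbert spaces, with an associative measurable multiplication that identifies $E(s)\otimes E(t)$ with $E(s+t)$.

A *unit* is a nonzero measurable section satisfying $u_{s+t}=u_su_t$. Products of units span a subsystem $E^I$, the *type I part*. (Spans are always closed.) The system is of type I if $E^I=E$, of type III if it has no units, and of type II otherwise. The type I systems are the Fock systems $E_d$, $d=0,1,\dots,\infty$, and $d$ is called the index. For $d\geq1$ they are the product systems of the CCR flows.

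Fix $T>0$. For $\xi\in E(T)$ and $0<s<T$, the *Schmidt rank* $\operatorname{rk}_s\xi$ is the least $n\le\infty$ for which
$$\xi=\sum_{i=1}^n x_iy_i,\qquad x_i\in E(s),\quad y_i\in E(T-s).$$
A vector is *decomposable* if $\operatorname{rk}_s\xi=1$ for every $s$. The main theorem of Arveson's paper [3, Theorem 11.1] says that a product system spanned by decomposable vectors is of type I. Applied to the subsystem that the decomposable vectors generate, it shows that they span $E^I(T)$. In particular, one decomposable vector yields a unit [10, Corollary 6.6].

We weaken both parts of the hypothesis of decomposability. Put
$$R(\xi)=\{s\in(0,T):\operatorname{rk}_s\xi<\infty\}.$$
This set is $\sigma$-compact (Lemma 1.2), and we write $|R(\xi)|$ for its Lebesgue measure. Given any $N\subseteq(0,T)$, call $\xi$ *$N$-finite* if $N\subseteq R(\xi)$. No bound on the ranks is required.

**Theorem A.** *Let $E$ be a product system.*

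1. *If $E(T)$ contains a nonzero vector with $|R(\xi)|>0$, then $E$ has a unit.*
2. *Every $\xi\in E(T)$ with $|R(\xi)|=T$ belongs to $E^I(T)$.*
3. *If $E(T)$ is spanned by $N$-finite vectors, for some set $N$ that is not Lebesgue null, then $E$ is of type I.*

One may ask whether fewer points would do, or whether finite rank could be replaced by rapid decay of the Schmidt coefficients. To measure decay, put
$$\theta_j(\xi)=\sup_{0<s<T}\ \inf\{\|\xi-\eta\|^2:\operatorname{rk}_s\eta\le j\}.$$
The infimum is the sum of the squared Schmidt coefficients beyond the $j$ largest. Both questions have complete answers.

**Theorem B.** *Let $N\subseteq(0,T)$.*

1. *The assertion "every product system with a nonzero $N$-finite vector has a unit" is true iff $N$ is not contained in a $\sigma$-compact null set.*
2. *The assertion "in every product system, all $N$-finite vectors lie in $E^I(T)$" is true iff $N$ has outer measure $T$.*
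3. *The assertion "every product system in which the $N$-finite vectors span $E(T)$ is of type I" is true iff $N$ is not null.*

*Moreover, for every decreasing sequence $\varepsilon_j>0$ there are product systems of type II and of type III in which $E(T)$ is spanned by vectors satisfying $\theta_j(\xi)=O(\varepsilon_j)$.*

In particular, a uniform bound on the entanglement entropy does not force the existence of a unit.

The rank one theory goes back to Araki and Woods [1]. After [3] it was developed further by Liebscher [10] and Tsirelson [13], and by Vidmar [16] for complete Boolean algebras of type I factors. We use Arveson's theorem here; we do not reprove it.

The closest results beyond rank one assume that the finite-dimensional data are translation invariant. The minimal dilation of a unital completely positive semigroup with bounded generator, for instance one on a matrix algebra, is of type I [4]. Bhat asked whether a subproduct system of $n$-dimensional spaces can generate a product system of type II or III. Tsirelson [14] showed that it cannot when $n=2$, by classifying such systems, and he recorded the case $n>2$ as open. I know of no later solution. Section 7 settles the question for all $n$ and gives the sharp bound $n-1$ on the index.

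A vector of finite rank determines completely positive maps between matrix algebras, as in the theory of finitely correlated states [7]. In our situation these maps form no semigroup, and they are defined only on a set of times that may be nowhere dense. Their determinants are nevertheless multiplicative, and this gives the basic estimate. The comparison of determinant with purity is borrowed from Wolf and Cirac [17].

An averaging argument of Steinhaus type then carries the estimate from a set of positive measure to an interval. There the product test of Harrow and Montanaro [9] produces a decomposable vector. The last step uses the random sets of Tsirelson [12] and Liebscher [10].

## Part I. Vectors of finite rank

### 1. Definitions and continuity

Write $H=E(T)$ and $E(0)=\mathbb C$. For $0\le s<t\le T$ we have
$$H=E(s)\otimes E(t-s)\otimes E(T-t).$$
If $\|\xi\|=1$, let $\rho_{s,t}=\rho^\xi_{s,t}$ be the reduced density operator of $\xi$ on the middle factor. Put $\rho_s=\rho_{0,s}$, and let $L_s\subseteq E(s)$ be the closure of its range. Then $\dim L_s=\operatorname{rk}_s\xi$. Since $L_t$ is the smallest closed subspace with $\xi\in L_t\otimes E(T-t)$,
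$$L_t\subseteq L_s\otimes E(t-s),\qquad s<t.\tag{1.1}$$
For fixed $s$ and $n$, the condition $\operatorname{rk}_s\xi\le n$ is the vanishing of a family of minors. It therefore defines a weakly closed subset of $H$.

The *rotations* of $H$ are given by $U_h(xy)=yx$, for $x\in E(T-h)$ and $y\in E(h)$. They extend to a strongly continuous unitary group of period $T$ [10, Theorem 7.7].

The *flips* of $H\otimes H$ are given, for $0\le t\le T$, by
$$S_t(x_1y_1\otimes x_2y_2)=x_2y_1\otimes x_1y_2,\qquad x_i\in E(t),\quad y_i\in E(T-t).$$
They are commuting self-adjoint unitaries, and $S_sS_t$ interchanges the two copies of the factor belonging to $(s,t)$. Hence, for vectors of norm one,
$$\langle S_sS_t(\xi\otimes\eta),\xi\otimes\eta\rangle=\operatorname{tr}(\rho^\xi_{s,t}\rho^\eta_{s,t}).\tag{1.2}$$
If $s,t,s+h,t+h\in[0,T]$, then conjugation by $U_h\otimes U_h$ carries $S_sS_t$ to $S_{s+h}S_{t+h}$.

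**Lemma 1.1.** *The map $t\mapsto S_t$ is strongly continuous. Consequently the quantity (1.2) tends to $1$ as $t-s\to0$, uniformly in $s$.*

*Proof.* Identify $H\otimes H$ with $E(2T)$, and let $\tilde U$ be the rotation group of $E(2T)$. Take $x_i\in E(T-t)$ and $y_i\in E(t)$. Both $\tilde U_t$ and $S_t(U_t\otimes U_t)$ send $x_1y_1\otimes x_2y_2$ to $y_2x_1\otimes y_1x_2$. Thus $S_t=\tilde U_t(U_t\otimes U_t)^*$ is strongly continuous.

The quantity (1.2) equals $1-\frac12\|(S_t-S_s)(\xi\otimes\eta)\|^2$, so the second assertion follows from uniform continuity. ∎

We measure the failure of $\xi$ to factor over $(s,t)$ by
$$\delta(s,t)=1-\|\rho_{s,t}\|.$$
Since $\|\rho\|^2\le\operatorname{tr}\rho^2\le\|\rho\|$ for a density operator,
$$\delta(s,t)\le1-\operatorname{tr}\rho_{s,t}^2\le2\delta(s,t).\tag{1.3}$$
In particular, $\delta(s,t)\to0$ uniformly as $t-s\to0$.

Call a compact set $F\subseteq(0,T)$ *regular for $\xi$, with constants $n$ and $\kappa>0$*, if for every $s\in F$ we have $\dim L_s=n$ and $\rho_s\ge\kappa$ on $L_s$.

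**Lemma 1.2.** *For each $n$, the set $\{s:\operatorname{rk}_s\xi\le n\}$ is closed in $(0,T)$. The set $R(\xi)$ is a countable union of regular sets.*

*Proof.* Let $e_n(s)$ be the $n$th elementary symmetric function of the eigenvalues of $\rho_s$. It is the expectation, in the vector $\xi^{\otimes n}$, of the projection that antisymmetrizes the $n$ copies of $E(s)$. That projection is a linear combination of products of flips, so $e_n$ is continuous.

The rank is at most $n$ exactly when $e_{n+1}(s)=0$. When the rank equals $n$, every nonzero eigenvalue is at least $e_n(s)$. Hence the sets
$$\{s\in[1/m,\,T-1/m]:\ e_{n+1}(s)=0,\ e_n(s)\ge1/m\},\qquad n,m\geq 1,$$
are regular, and their union is $R(\xi)$. ∎

### 2. Determinants

Throughout this section $\|\xi\|=1$, the set $F$ is regular for $\xi$ with constants $n,\kappa$, and $t_0<t_1<\dots<t_m$ are points of $F$. The essential feature of the next two estimates is that they do not depend on $m$.

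For $s<t$ in $F$, let $V_{s,t}:L_t\to L_s\otimes E(t-s)$ be the inclusion (1.1). For a vector $e\in E(t-s)$ of norm one, put
$$K_e=(1\otimes e^*)V_{s,t}:L_t\to L_s.$$
This is a contraction, and
$$1-\langle\rho_{s,t}e,e\rangle=\operatorname{tr}\big(\rho_t(1-K_e^*K_e)\big).\tag{2.1}$$
A linear map between Hilbert spaces of the same finite dimension has a well-defined $|\det|$, the product of its singular values. It is multiplicative under composition.

**Proposition 2.1.** *If $\delta(t_0,t_m)\le\kappa/4$, then*
$$\sum_{i=1}^m\delta(t_{i-1},t_i)\le\frac{8n}{\kappa}\,\delta(t_0,t_m).$$

*Proof.* Give each $\mathcal B(L_s)$ the Hilbert–Schmidt norm, and define
$$\Phi_{s,t}:\mathcal B(L_s)\to\mathcal B(L_t),\qquad \Phi_{s,t}(a)=V_{s,t}^*(a\otimes1)V_{s,t}.$$
Then $\Phi_{r,t}=\Phi_{s,t}\Phi_{r,s}$. So $\Delta(s,t)=-\log|\det\Phi_{s,t}|$, which a priori may be $+\infty$, satisfies
$$\Delta(r,t)=\Delta(r,s)+\Delta(s,t).$$
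We compare $\Delta$ with $\delta$.

Fix $s<t$, and take a Schmidt decomposition of $V_{s,t}$ as a vector in $\mathcal B(L_t,L_s)\otimes E(t-s)$. It has the form $\sum_jK_j\otimes e_j$, where the $e_j$ are orthonormal and
$$\operatorname{tr}K_i^*K_j=n\mu_j\delta_{ij},\qquad\mu_1\ge\mu_2\ge\cdots,\qquad\sum_j\mu_j=1.$$
We have $\sum K_j^*K_j=1$ and $\Phi_{s,t}(a)=\sum K_j^*aK_j$. Put $\gamma=\gamma(s,t)=1-\mu_1$.

The minimum over $e$ of $\operatorname{tr}(1-K_e^*K_e)$ is $n\gamma$. Since $\kappa\le\rho_t\le1$ on $L_t$, formula (2.1) gives
$$\kappa n\gamma\le\delta(s,t)\le n\gamma.\tag{2.2}$$

The sum of the squares of the $n^2$ singular values of $\Phi_{s,t}$ is
$$\sum_{i,j}|\operatorname{tr}K_i^*K_j|^2=n^2\sum_j\mu_j^2\le n^2(1-\gamma).$$
The inequality of arithmetic and geometric means gives $|\det\Phi_{s,t}|^2\le(1-\gamma)^{n^2}$. Hence
$$\Delta(s,t)\ge n^2\gamma/2.\tag{2.3}$$

For the opposite bound, note that $\sum_{j\ge2}\|K_j\|^2\le n\gamma$, and therefore $K_1^*K_1\ge1-n\gamma$. As $K_1$ is a square matrix, it follows that
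$$\|\Phi_{s,t}(a)\|_2\ge\|K_1^*aK_1\|_2-n\gamma\|a\|_2\ge(1-2n\gamma)\|a\|_2.$$
Thus, when $n\gamma\le1/4$,
$$\Delta(s,t)\le-n^2\log(1-2n\gamma)\le4n^3\gamma.\tag{2.4}$$

By (2.2) and the hypothesis, (2.4) applies to the pair $(t_0,t_m)$. Therefore
$$\sum_i\delta(t_{i-1},t_i)\le\frac2n\sum_i\Delta(t_{i-1},t_i)=\frac2n\Delta(t_0,t_m)\le8n^2\gamma(t_0,t_m)\le\frac{8n}\kappa\,\delta(t_0,t_m).\qquad∎$$

Now suppose that $E$ has a unit $u$, normalized so that $\|u_t\|=1$. Let $P_{s,t}$ be the projection of $H$ onto $E(s)\otimes u_{t-s}\otimes E(T-t)$, and put
$$p(s,t)=1-\|P_{s,t}\xi\|^2.$$
Lemma 1.1, with $\eta=u_T$, shows that $p(s,t)\to0$ uniformly as $t-s\to0$.

**Proposition 2.2.** *If $p(t_0,t_m)\le\kappa/2$, then $\sum_{i=1}^m p(t_{i-1},t_i)\le1$.*

*Proof.* Let $K_{s,t}$ be the operator $K_e$ for $e=u_{t-s}$. Then $K_{r,t}=K_{r,s}K_{s,t}$, so the function $-\log\det K_{s,t}^*K_{s,t}$ is additive. By (2.1),
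$$p(s,t)\le\operatorname{tr}(1-K_{s,t}^*K_{s,t})\le-\log\det K_{s,t}^*K_{s,t}.$$
For $K=K_{t_0,t_m}$, the same formula gives $\operatorname{tr}(1-K^*K)\le p(t_0,t_m)/\kappa\le1/2$. Hence
$$-\log\det K^*K\le2\operatorname{tr}(1-K^*K)\le1,$$
and the result follows by summation. ∎

### 3. Existence of units

Let $\psi\in H_1\otimes\dots\otimes H_m$ have norm one. Let $\Pi$ be the tensor product of the projections onto the symmetric parts of the spaces $H_i\otimes H_i$. Put
$$f(\psi)=\|(1-\Pi)(\psi\otimes\psi)\|^2,\qquad w(\psi)=\sup|\langle\psi,x_1\otimes\dots\otimes x_m\rangle|^2,$$
the supremum being over vectors $x_i$ of norm one.

The following lemma is a form of the theorem of Harrow and Montanaro [9]. We include the short induction, which is due to Soleimanifar and Wright [11]. For the optimal bound see [5].

**Lemma 3.1.** $w(\psi)^2\ge1-4f(\psi)$.

*Proof.* The case $m=1$ is trivial. In general write $\psi=\sum\sqrt{\lambda_i}\,a_i\otimes b_i$, a Schmidt decomposition with $a_i\in H_1$ and $\lambda_1$ largest. Symmetrizing $\psi\otimes\psi$ in the first factor gives
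$$\sum_i\lambda_i\,(a_i\otimes a_i)\otimes(b_i\otimes b_i)+\sum_{i<j}\sqrt{\lambda_i\lambda_j}\,(a_i\vee a_j)\otimes(b_i\vee b_j),$$
where $a\vee b=(a\otimes b+b\otimes a)/\sqrt2$. The first factors in these sums are orthonormal. Hence
$$1-f(\psi)\le\sum_i\lambda_i^2(1-f(b_i))+\sum_{i<j}\lambda_i\lambda_j.$$
Now $\sum_{i<j}\lambda_i\lambda_j=\frac12(1-\sum\lambda_i^2)\ge\frac12(1-\lambda_1)\ge\frac14(1-\lambda_1^2)$. It follows that
$$4f(\psi)\ge4\lambda_1^2f(b_1)+1-\lambda_1^2\ge1-\lambda_1^2w(b_1)^2,$$
by induction. Finally, $w(\psi)\ge\lambda_1w(b_1)$. ∎

*Proof of Theorem A(1).* Normalize $\xi$ and put $\zeta=\xi\otimes\xi$. By Lemma 1.2 there is a regular set $F$ of positive measure, with constants $n,\kappa$. Let $x$ be a point of density of $F$. For $r>0$ put
$$J=[x-2r,x+2r],\qquad\beta=\sup_{t-s\le4r}\delta(s,t),\qquad\tau=\sup_{|h|\le r}\|(U_h\otimes U_h)\zeta-\zeta\|.$$
Both $\beta$ and $\tau$ tend to zero with $r$. We may therefore fix $r$ so that $J\subseteq(0,T)$ and
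$$|J\setminus F|\le r/2,\qquad\beta\le\kappa/4,\qquad\epsilon:=\big(\sqrt{8n\beta/\kappa}+\tau\big)^2\le1/32.$$

For a finite set $\mathcal P\subseteq J$, let $\Pi_{\mathcal P}$ be the projection onto the vectors fixed by all $S_sS_t$ with $s,t\in\mathcal P$. It is the identity if $\mathcal P$ has fewer than two points.

*Step 1: points of $F$.* Suppose $\mathcal P=\{t_0<\dots<t_m\}\subseteq F\cap J$. Since the flips commute,
$$1-\Pi_{\mathcal P}\le\sum_i\tfrac12(1-S_{t_{i-1}}S_{t_i}).$$
By (1.2), (1.3) and Proposition 2.1,
$$\|(1-\Pi_{\mathcal P})\zeta\|^2\le\sum_i\delta(t_{i-1},t_i)\le8n\beta/\kappa.$$

*Step 2: translates of $F$.* Let $\mathcal P$ be any finite subset of $I=[x-r,x+r]$, and let $|h|\le r$. Put $\mathcal P_h=\mathcal P\cap(F+h)$. Then $\mathcal P_h-h\subseteq F\cap J$, and conjugation by $U_h\otimes U_h$ carries $\Pi_{\mathcal P_h-h}$ to $\Pi_{\mathcal P_h}$. Step 1 and the triangle inequality give
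$$\|(1-\Pi_{\mathcal P_h})\zeta\|^2\le\epsilon.$$

*Step 3: averaging.* We claim that
$$1-\Pi_{\mathcal P}\le\frac1r\int_{-r}^r(1-\Pi_{\mathcal P_h})\,dh.\tag{3.1}$$
On a joint eigenspace of $\{S_t:t\in\mathcal P\}$, both sides are scalars. If the left side is nonzero there, then $S_s$ and $S_t$ have opposite signs for some $s,t\in\mathcal P$. The set of $h\in[-r,r]$ for which $s-h\notin F$ or $t-h\notin F$ has measure at most $2|J\setminus F|\le r$. For every other $h$ both points lie in $\mathcal P_h$, and the integrand is $1$. This proves (3.1).

We conclude that
$$\|(1-\Pi_{\mathcal P})\zeta\|^2\le2\epsilon\le1/16\qquad\text{for every finite }\mathcal P\subseteq I.\tag{3.2}$$

*Step 4: a decomposable vector.* Let $\psi\in E(2r)$ be a normalized eigenvector of $\rho_{x-r,x+r}$ for its largest eigenvalue. That eigenvalue is at least $1-\beta\ge3/4$.

Take for $\mathcal P$ the $m$th dyadic partition of $I$, endpoints included. Then $\Pi_{\mathcal P}$ is the projection $\Pi$ of Lemma 3.1 for the corresponding factorization of $E(2r)$. By (3.2),
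$$f(\psi)\le\frac{16}9\cdot\frac1{16}<\frac18.$$
Lemma 3.1 provides a vector $y_m\in E(2r)$ of norm one that factors over this partition and satisfies $|\langle\psi,y_m\rangle|^2\ge1/2$.

Let $y$ be a weak cluster point of the $y_m$. Then $y\neq0$, and $y$ has rank one at every dyadic point. By Lemma 1.2 it has rank one at every point. So $y$ is decomposable, and $E$ has a unit by Arveson's theorem. ∎

### 4. The type I part

Suppose that $E$ has a normalized unit $u$, and keep the projections $P_{s,t}$ of Section 2. For a closed set $Z\subseteq[0,T]$, let $Z'$ denote its set of accumulation points. We use the following result.

**Theorem 4.1** (Liebscher [10, Theorem 3.16 and Proposition 3.33]). *There is a unique projection-valued measure $Q$ on the Borel sets of the compact space of closed subsets of $[0,T]$ such that*
$$Q\{Z:Z\cap[s,t]=\emptyset\}=P_{s,t},\qquad 0\le s<t\le T.$$
*Moreover, $Q\{Z:Z'=\emptyset\}$ is the projection onto $E^I(T)$.*

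*Remarks.* For compact $K$, the event $\{Z'\cap K\ne\emptyset\}$ is Borel, since it says that $Z$ has infinitely many points in every neighborhood of $K$.

Because $P_{s,t}\to1$ strongly as $t-s\to0$, we have $Q\{t\in Z\}=0$ for each $t$. We may thus regard $Z$ as a closed subset of the circle $\mathbb R/T\mathbb Z$. Then
$$U_hQ(B)U_h^*=Q(B+h)\tag{4.1}$$
for all Borel sets $B$. Indeed, (4.1) is immediate when $B$ is the event that $Z$ misses a finite union of closed arcs avoiding $0$ and $-h$. These events are closed under intersection and generate the Borel sets modulo null events.

For $\|\xi\|=1$, write $\mu_\xi$ for the probability measure $\langle Q(\cdot)\xi,\xi\rangle$.

**Proposition 4.2.** *For $\mu_\xi$-almost every $Z$ we have $Z'\cap R(\xi)=\emptyset$.*

*Proof.* By Lemma 1.2 it is enough to show that $Z'\cap F=\emptyset$ almost surely for each regular set $F$. The case of a single point is covered by the remarks above. After subdividing $F$, we may assume that $p(a,b)\le\kappa/2$, where $a=\min F<b=\max F$.

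Choose increasing finite sets $\mathcal P_m\subseteq F$ that contain $a$ and $b$ and whose union is dense in $F$. Let $\nu_m(Z)$ be the number of closed intervals of the partition $\mathcal P_m$ that meet $Z$. Proposition 2.2 says that $\int\nu_m\,d\mu_\xi\le1$. By Fatou's lemma, $\liminf\nu_m<\infty$ almost surely.

The points of $F$ that are not two-sided limit points of $F$ form a countable set, and $Z$ almost surely misses that set. Suppose that $Z'$ contains a two-sided limit point $z$ of $F$. Then there is a strictly monotone sequence $z_k\in Z\cap(a,b)$, tending to $z$, with a point of $F$ strictly between each two consecutive terms. These separating points can be taken in $\bigcup\mathcal P_m$. Hence $\nu_m(Z)\to\infty$, an event of probability zero. ∎

*Proof of Theorem A(2).* We may assume $\|\xi\|=1$. By part (1) there is a unit, so $Q$ is defined. The complement $M$ of $R(\xi)$ in the circle is a null $G_\delta$ set, and
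$$B=\{Z:\emptyset\ne Z'\subseteq M\}$$
is Borel. For fixed $Z$, the set of $h$ with $Z\in B+h$ is null: it is empty if $Z'=\emptyset$, and it is contained in $z-M$ for any $z\in Z'$. By (4.1) and Fubini's theorem,
$$\int_0^T\|Q(B)U_h^*\xi\|^2\,dh=\int_0^T\mu_\xi(B+h)\,dh=0.$$
The first integrand is continuous, so $\mu_\xi(B)=0$. Together with Proposition 4.2, this gives $Z'=\emptyset$ almost surely. Thus $\xi\in E^I(T)$ by Theorem 4.1. ∎

*Proof of Theorem A(3).* By separability, $H$ is spanned by a sequence of $N$-finite vectors $\xi_k$ of norm one. The Borel set $\bigcap_kR(\xi_k)$ contains $N$, so it contains a compact set $K$ of positive measure. In particular $E$ has a unit.

Let $B=\{Z:Z'\cap K\ne\emptyset\}$. Proposition 4.2 gives $Q(B)\xi_k=0$ for all $k$. Hence $Q(B)=0$, and $Q(B+h)=0$ for all $h$ by (4.1).

If $Z'\ne\emptyset$, the set of $h$ with $Z\in B+h$ has measure at least $|K|$. So for every $\eta\in H$ of norm one,
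$$|K|\,\mu_\eta\{Z'\ne\emptyset\}\le\int_0^T\mu_\eta(B+h)\,dh=0.$$
Thus $E(T)=E^I(T)$. Since $E^I$ is a subsystem, it follows that $E=E^I$. ∎

## Part II. Examples

In this part $\varepsilon_1\ge\varepsilon_2\ge\dots>0$ is a given sequence.

Let $\Omega_t$ be the space of finite subsets of $(0,t)$. We give the empty set mass one, and we give the $n$-point sets the Lebesgue measure of the simplex $0<z_1<\dots<z_n<t$. The map $(\omega_1,\omega_2)\mapsto\omega_1\cup(s+\omega_2)$ identifies $\Omega_s\times\Omega_t$ with $\Omega_{s+t}$. The spaces $\mathcal F(t)=L^2(\Omega_t)$ then form the Fock system of index one.

### 5. Systems without units

Infinite products as a source of type III systems were suggested by Tsirelson and Liebscher, and were carried out for random sets by Floricel [8]. We use a product of Fock systems, with reference vectors that are continuous matrix product states [15] of bond dimension two.

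**Theorem 5.1.** *Let $N\subseteq(0,T)$ be contained in a $\sigma$-compact null set. There is a product system of type III in which $E(T)$ is spanned by $N$-finite vectors satisfying $\theta_j(\xi)=O(\varepsilon_j)$.*

*Proof.* For $\lambda>0$, define $\psi^\lambda_t\in\mathcal F(t)$ to be zero on sets of odd cardinality, and
$$\psi_t^\lambda\{x_1<y_1<\dots<x_m<y_m\}=\prod_{i=1}^m\sqrt\lambda\,e^{-\lambda(y_i-x_i)/2},\qquad m\ge0.$$
For a closed set $A$, let $\psi^\lambda_{t,A}$ be obtained by discarding the configurations in which some $[x_i,y_i]$ meets $A$. We claim that
$$1\le\|\psi^\lambda_{t,A}\|^2\le\|\psi^\lambda_t\|^2\le e^t,\qquad\|\psi^\lambda_t-\psi^\lambda_{t,A}\|^2\le e^t\int_0^te^{-\lambda\,\operatorname{dist}(x,A)}\,dx.\tag{5.1}$$
To see this, integrate each $y_i$ over the larger range $(x_i,\infty)$, on which $\lambda e^{-\lambda(y_i-x_i)}$ is a probability density. The probability that $[x_i,y_i]$ meets $A$ is at most $e^{-\lambda\operatorname{dist}(x_i,A)}$. Now sum over $i$, integrate over $x_1<\dots<x_m$, and sum over $m$.

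Given $s\in(0,t)$, split $\psi^\lambda_{t,A}$ into an even and an odd part, according to the number of points in $(0,s)$. Each part has rank at most one at $s$. For the odd part this follows from
$$e^{-\lambda(y-x)/2}=e^{-\lambda(s-x)/2}e^{-\lambda(y-s)/2}$$
and from the fact that $[x,y]$ misses $A$ iff both $[x,s]$ and $[s,y]$ do. The odd part vanishes if $s\in A$. In any case its squared norm is at most $2e^t/\lambda$, by (5.1) applied to the set $\{s\}$. The even part of $\psi^\lambda_t$ itself is $\psi^\lambda_s\psi^\lambda_{t-s}$.

*The product system.* Choose compact null sets $A_1\subseteq A_2\subseteq\cdots$ whose union contains $N$. By dominated convergence we can choose $\lambda_k$ so large that
$$\int_0^Te^{-\lambda_k\operatorname{dist}(x,A_k)}\,dx\le2^{-k},\qquad\lambda_k^{-1}\le2^{-k}\varepsilon_{2^k}.\tag{5.2}$$
Let $\Psi^k_t$ be the normalization of $\psi_t^{\lambda_k}$. Define $E(t)$ to be the infinite tensor product of copies of $\mathcal F(t)$ with respect to the reference vectors $\Psi^1_t,\Psi^2_t,\dots$.

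The estimate for the odd part gives
$$0\le1-\langle\Psi^k_{s+t},\Psi^k_s\Psi^k_t\rangle\le2e^{s+t}/\lambda_k,$$
which is summable in $k$. So the reference sequences $(\Psi^k_{s+t})$ and $(\Psi^k_s\Psi^k_t)$ are equivalent in the sense of von Neumann. Factorwise multiplication therefore gives an associative family of unitaries $E(s)\otimes E(t)\to E(s+t)$.

The Borel structure is generated by the sections
$$t\mapsto f_1(t)\otimes\dots\otimes f_m(t)\otimes\Psi_t^{m+1}\otimes\cdots,$$
where the $f_i$ are Borel sections of $\mathcal F$. Countably many of these span every fiber, so the Gram–Schmidt process trivializes $E$. For three such sections $a,b,c$, the function $\langle a(s)b(t),c(s+t)\rangle$ is a convergent product of Borel functions. Hence multiplication is Borel, and $E$ is a product system.

*Absence of units.* Suppose that $v$ is a normalized unit. Let $c_k(t)$ be the expectation in $v_t$ of the operator $(-1)^{\#\omega}$ acting on the $k$th factor. Then $c_k$ is real and $c_k(s+t)=c_k(s)c_k(t)$, so $c_k\ge0$.

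In the $k$th factor of $E(1)$, consider the projection onto configurations with an even number of points in each of the $2^m$ dyadic intervals. Its expectation in $v_1$ is
$$\Big(\frac{1+c_k(2^{-m})}2\Big)^{2^m}\ge c_k(1)^{1/2}.$$
As $m\to\infty$ these projections decrease to the projection $O_k$ onto the empty configuration. Hence
$$\langle O_kv_1,v_1\rangle\ge c_k(1)^{1/2}.\tag{5.3}$$

On the other hand, the projection of the $k$th factor onto $\Psi^k_1$ tends strongly to $1$ as $k\to\infty$. Since $\Psi_1^k$ is supported on sets of even cardinality, $c_k(1)\to1$. For the same reason, the left side of (5.3) differs by $o(1)$ from $\|\psi_1^{\lambda_k}\|^{-2}$. But the terms with $m\le1$ already give $\|\psi_1^\lambda\|^2\ge2-1/\lambda$. Thus (5.3) yields $1/2\ge1$, a contradiction.

*The spanning vectors.* Let $\eta^k$ be the normalization of $\psi^{\lambda_k}_{T,A_k}$. By (5.1) and (5.2), we have $0\le1-\langle\eta^k,\Psi^k_T\rangle\le e^T2^{-k}$. Therefore the vectors
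$$\xi=f_1\otimes\dots\otimes f_m\otimes\eta^{m+1}\otimes\eta^{m+2}\otimes\cdots,$$
with $f_i\in\mathcal F(T)$ decomposable and of norm one, belong to $E(T)$ and span it.

Fix $s$ and $l\ge m$. Let $\xi_l$ be obtained from $\xi$ by replacing every $\eta^k$, $k>l$, with its even part at $s$. Then $\operatorname{rk}_s\xi_l\le2^l$. Indeed, $\xi_l$ is the norm limit of the vectors obtained from it by substituting $\Psi^k_s\Psi^k_{T-s}$ in all sufficiently late factors, and these have rank at most $2^l$. Moreover,
$$\|\xi-\xi_l\|^2\le\sum_{k>l}2e^T/\lambda_k\le2e^T\varepsilon_{2^{l+1}}.$$
It follows that $\theta_j(\xi)\le2e^T\varepsilon_j$ whenever $2^l\le j<2^{l+1}$ and $l\geq m$.

Finally, if $s\in N$ then $s\in A_l$ for large $l$, and then $\xi=\xi_l$. So $\xi$ is $N$-finite. ∎

### 6. Systems of type II

The next example is a variation on the random set constructions of [10, 12]. It consists of finitely many points, each preceded by a coherent field with infinitely many particles.

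**Theorem 6.1.** *There is a product system $E$ of type II with the following properties.*

(a) *For every null set $N\subseteq(0,T)$, the space $E(T)$ is spanned by $N$-finite vectors satisfying $\theta_j(\xi)=O(\varepsilon_j)$.*

(b) *For every compact set $K\subseteq(0,T)$ of positive measure, there is a nonzero vector $\xi\perp E^I(T)$ with $R(\xi)\supseteq(0,T)\setminus K$.*

*Proof.* Let $\Gamma(t)$ be the symmetric Fock space over $L^2((0,t);\ell^2)$, with vacuum $o_t$. We use the Weyl operators $W(g)$ only for real $g$. They satisfy
$$W(g)W(g')=W(g+g'),\qquad|\langle W(g)o_t,o_t\rangle|^2=e^{-\|g\|^2}.$$
They factor under the identification $\Gamma(s+t)=\Gamma(s)\otimes\Gamma(t)$, and the vectors $W(g)o_t$ span $\Gamma(t)$.

Put $M_l=\prod_{k=1}^l2^{k+1}$. Choose positive numbers $r_k$ decreasing to zero, with
$$r_{l+1}\le\varepsilon_{m_l},\qquad\text{where }m_l=(l+1)M_{l+1}^{\,l}.\tag{6.1}$$
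For $z\in\mathbb R$, let $f_z:\mathbb R\to\ell^2$ be the function whose $k$th coordinate is $r_k^{-1/2}1_{(z-r_k,z)}$. It vanishes to the right of $z$. For each $d>0$ it is bounded and square integrable on $(-\infty,z-d)$. Write $f_\omega=\sum_{z\in\omega}f_z$.

*The product system.* Let $E(t)=L^2(\Omega_t;\Gamma(t))$. For $\xi\in E(s)$ and $\eta\in E(t)$, define
$$(\xi\eta)\big(\omega_1\cup(s+\omega_2)\big)=W\big(-f_{s+\omega_2}|_{(0,s)}\big)\xi(\omega_1)\otimes\eta(\omega_2).$$
This gives unitaries $E(s)\otimes E(t)\to E(s+t)$. They are Borel for the structure that $E$ inherits from $L^2(\Omega_\infty;\Gamma(\infty))$. They are associative because, in either bracketing, each factor is displaced by minus the sum of the $f_z$ over all later points $z$. The section $u_t=1_{\{\emptyset\}}\,o_t$ is a unit.

If $g$ is a real function on $(0,t)$ with $g-f_\omega\in L^2$, put $c(\omega,g)=W(g-f_\omega)o_t$. In this notation the multiplication acts on the fibers by
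$$c(\omega_1,g_1)\otimes c(\omega_2,g_2)\ \longmapsto\ c\big(\omega_1\cup(s+\omega_2),\,g_1\boxplus g_2\big),\tag{6.2}$$
where $\boxplus$ denotes concatenation.

*The vectors.* Let $q_k(z)$ be the largest multiple of $2^{-k}r_k$ not exceeding $z$. Define $h_z$ in the same way as $f_z$, but with $q_k(z)$ in place of $z$ in the $k$th coordinate. Then
$$\|h_z-f_z\|^2\le\sum_k2\cdot2^{-k}=2.$$
Put $h_\omega=\sum_{z\in\omega}h_z$.

Let $n\ge0$, let $\varphi$ be a bounded Borel function with compact support in $(0,T)$, and let $g\in L^2((0,T);\ell^2)$ be real. Define $\xi\in E(T)$ by
$$\xi(\omega)=1_{\{\#\omega=n\}}\prod_{z\in\omega}\varphi(z)\cdot c(\omega,g+h_\omega).\tag{6.3}$$
This is the image of the vector $\varphi^{\otimes n}\otimes W(g)o_T$ under the fiberwise unitary $W(h_\omega-f_\omega)$. If $N$ is null, the functions $\varphi$ with support disjoint from $N$ are dense in $L^2(0,T)$. So the corresponding vectors (6.3) span $E(T)$.

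*Their ranks.* For $n=0$ the vector is decomposable, so assume $n\ge1$. Fix $s$ and $l\geq1$, and let $z\ge s+2r_{l+1}$.

The coordinates of $h_z|_{(0,s)}$ with $k>l$ vanish. For $k\le l$, the $k$th coordinate vanishes unless $q_k(z)$ lies in $(s-2^{-k}r_k,\,s+r_k)$. That interval contains at most $2^k+1$ multiples of $2^{-k}r_k$. Hence $h_z|_{(0,s)}$ is one of at most $M_l$ functions. Note also that $h_z|_{(s,T)}=0$ when $z<s$.

Let $\xi_l$ be the restriction of $\xi$ to the configurations that miss $(s,s+2r_{l+1})$. Split it according to two data: the number of points to the right of $s$, and the restriction to $(0,s)$ of the sum of their functions $h_z$. By (6.2), each piece is a product of a vector in $E(s)$ and a vector in $E(T-s)$. Thus
$$\operatorname{rk}_s\xi_l\le(n+1)M_l^{\,n},\qquad\|\xi-\xi_l\|^2\le Cr_{l+1},$$
where $C$ is independent of $s$ and $l$.

If $s\notin\operatorname{supp}\varphi$, then $\xi=\xi_l$ for large $l$, and so $s\in R(\xi)$. If $l\ge n$ and $(n+1)M_l^{\,n}\le j<(n+1)M_{l+1}^{\,n}$, then $j\le m_l$, and (6.1) gives $\theta_j(\xi)\le C\varepsilon_j$. This proves (a).

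*The type I part.* Take $n=1$, $g=0$ and $\varphi=|K|^{-1/2}1_K$ in (6.3). We have just seen that $R(\xi)\supseteq(0,T)\setminus K$. We show that $Z$ is infinite $\mu_\xi$-almost surely.

For distinct cells $I_1,\dots,I_p$ of a dyadic partition of $[0,T]$, formula (6.2) gives
$$\mu_\xi\{Z\text{ misses }I_1,\dots,I_p\}=\int_{z\notin\bigcup I_i}\varphi(z)^2\prod_{i=1}^p\exp\Big(-\int_{I_i}\|h_z(x)\|^2dx\Big)\,dz.$$
So the pattern of cells met by $Z$ can be sampled as follows. Choose $z$ with density $\varphi^2$. The cell containing $z$ is met. The other cells $I$ are met independently, with probabilities $1-\exp(-\int_I\|h_z\|^2)$.

Given $z$, the expected number of cells met has limit inferior at least $\int_0^{z-d}\|h_z\|^2$ as the mesh tends to zero, for every $d>0$. Now $\int_0^z\|h_z\|^2=\infty$, because every coordinate with $2r_k<z$ contributes $1$. Hence the conditional mean tends to infinity. The conditional variance is at most the mean, so the number of cells met tends to infinity in probability.

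Thus $Z$ is almost surely infinite, and $\xi\perp E^I(T)$ by Theorem 4.1. This proves (b), and it shows that $E$ is of type II. ∎

*Proof of Theorem B.* Suppose that $\xi$ is $N$-finite. Then $R(\xi)$ is a $\sigma$-compact set containing $N$. It has positive measure if $N$ satisfies the condition in (1), and full measure if $N$ satisfies the condition in (2). So all three conditions are sufficient by Theorem A.

Necessity in (1) follows from Theorem 5.1, and in (3) from Theorem 6.1(a). If $N$ has outer measure less than $T$, it misses a compact subset of $(0,T)$ of positive measure, and Theorem 6.1(b) gives necessity in (2). The assertion about decay is contained in Theorems 5.1 and 6.1. ∎

## Part III. Applications

### 7. Finite-dimensional subproduct systems

Let $\mathbb S$ be either the positive reals or the positive rationals. A *subproduct system* in $E$ is a family of closed subspaces $X(t)\subseteq E(t)$, $t\in\mathbb S$, with
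$$X(s+t)\subseteq X(s)\otimes X(t).$$
No measurability of this family is assumed. We say that $X$ *generates* $E$ if $E(1)$ is spanned by the products $X(t_1)\cdots X(t_m)$ with $t_i\in\mathbb S$ and $\sum t_i=1$.

**Theorem 7.1.** *Suppose that every $X(t)$ is finite-dimensional. In the rational case, suppose also that the dimensions are bounded. Then $X(t)\subseteq E^I(t)$ for all $t\in\mathbb S$.*

*If $X$ generates $E$, then $E$ is of type I. If in addition $\dim X(t)\le n$ for all $t$, then the index of $E$ is at most $n-1$.*

*Proof.* For $\xi\in X(t)$ and $s\in\mathbb S\cap(0,t)$ we have $\operatorname{rk}_s\xi\le\dim X(s)$. In the rational case, the uniform bound extends to all $s\in(0,t)$ by Lemma 1.2. Theorem A(2) now gives $\xi\in E^I(t)$. So $E$ is of type I if $X$ generates it.

It remains to bound the index. Write $E=E_d$, and let $k\le d$ be finite. Let $v^0$ be the vacuum unit, and put
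$$v^j_t=e^{-t/2}\exp(e_j1_{(0,t)}),\qquad 1\le j\le k,$$
where $e_1,\dots,e_k$ are orthonormal. Let $\pi_t$ be the projection onto $X(t)$.

The projections $\pi_{t_1}\otimes\dots\otimes\pi_{t_m}$ increase to $1$ as the partition of $[0,1]$ is refined. Hence $\prod_i\|\pi_{t_i}v^j_{t_i}\|^2\to1$ for each $j$, and therefore
$$\sum_i\sum_{j=0}^k\|(1-\pi_{t_i})v^j_{t_i}\|^2\to0.$$
Since $\sum t_i=1$, there is a sequence $t\to0$ along which $\|(1-\pi_t)v^j_t\|^2=o(t)$ for all $j$.

Along this sequence, the $k+1$ vectors
$$v^0_t,\quad t^{-1/2}(v^1_t-v^0_t),\quad\dots,\quad t^{-1/2}(v^k_t-v^0_t)$$
are at distance $o(1)$ from $X(t)$. Their Gram matrix tends to the identity, because $\langle v_t^j,v_t^0\rangle=e^{-t/2}$ and $\langle v_t^i,v_t^j\rangle=e^{-t}$ for distinct $i,j\ge1$. Their projections to $X(t)$ are thus eventually independent, and $k+1\le n$. ∎

*Remark.* The bound is attained. In $E_{n-1}$, let $X(t)$ be spanned by the vacuum and the one-particle vectors $c\,1_{(0,t)}$, $c\in\mathbb C^{n-1}$. This subproduct system has dimension $n$, and it generates $E_{n-1}$ [6].

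### 8. $E_0$-semigroups and states of finite rank

An $E_0$-semigroup $\alpha$ on $\mathcal B(\mathcal H)$ is *spatial* if its product system has a unit, and *completely spatial* if its product system is of type I. A completely spatial semigroup is cocycle conjugate to a CCR flow, unless it consists of automorphisms [2].

By the rank of a normal positive functional we mean the rank of its density operator. We write $\omega_h$ for the vector functional of $h\in\mathcal H$.

**Theorem 8.1.** *Let $\alpha$ be an $E_0$-semigroup.*

1. *It is spatial iff there is a normal state $\omega$ such that $\omega\circ\alpha_t$ has finite rank for all $t$ in some non-null set.*
2. *It is completely spatial iff, for some non-null set $N\subseteq(0,\infty)$, the space $\mathcal H$ is spanned by vectors $h$ such that $\omega_h\circ\alpha_t$ has finite rank for every $t\in N$.*

*Proof.* The product system of $\alpha$ consists of the intertwining spaces
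$$E(t)=\{S\in\mathcal B(\mathcal H):\alpha_t(A)S=SA\text{ for all }A\}.$$
The map $S\otimes h\mapsto Sh$ identifies $E(t)\otimes\mathcal H$ with $\mathcal H$, and it carries $1\otimes A$ to $\alpha_t(A)$. So the rank of $\omega_h\circ\alpha_t$ is the Schmidt rank of $h$ in $E(t)\otimes\mathcal H$.

If $S\in E(1)$ is decomposable and $k\neq0$, then $h=Sk$ has rank one for all $t\in(0,1)$. Such vectors exist if $\alpha$ is spatial, and they span $\mathcal H$ if $\alpha$ is completely spatial. This proves that both conditions are necessary.

Conversely, choose $T$ so that the given set of times meets $(0,T)$ in a non-null set. Fix an orthonormal basis $(k_i)$ of $\mathcal H$, and expand
$$h=\sum_i\xi_i\otimes k_i\in E(T)\otimes\mathcal H.$$
For $t<T$, each $\operatorname{rk}_t\xi_i$ is at most the rank of $\omega_h\circ\alpha_t$.

In case (1), choose $h\ne0$ with $\omega_h\le\omega$, and apply Theorem A(1) to a nonzero $\xi_i$. In case (2), the components $\xi_i$ of the given vectors span $E(T)$, and Theorem A(3) applies. ∎

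*Concluding remarks.* By Theorem 8.1, an $E_0$-semigroup is of type III exactly when every normal state evolves into a state of infinite rank at almost every time. Theorem 5.1 shows that this cannot be sharpened, for a general product system, to any lower bound on the tails of the Schmidt coefficients.

Translation invariance entered the proofs through the continuity of the flips and through the averaging arguments of Sections 3 and 4. We make no claim about inhomogeneous continuous products, or about product systems that fail to be measurable.
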